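\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}

\title{A short proof of polynomial removal for $3$-graphs\\ with no four vertices spanning exactly two edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $D_2$ for the $3$-graph with four vertices and two edges. Gishboliner and Tomon proved that the induced $D_2$-removal lemma has polynomial bounds, and that induced $D_2$-free $3$-graphs have cliques or independent sets of polynomial size. We give a short, self-contained proof of both theorems, using a greedy ordering of the vertices and a random sample. It yields the explicit bounds $\delta=\eps^{8+o(1)}$ in the first theorem and $n^{1/8}/2$ in the second.
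\end{abstract}

\section{Introduction}

Removal lemmas, which go back to Ruzsa and Szemer\'edi \cite{RuzsaSz}, assert that if a configuration is rare, then a few changes destroy all of its copies. The induced version was proved for graphs by Alon, Fischer, Krivelevich and Szegedy \cite{AFKS}, and for $k$-uniform hypergraphs ($k$-graphs) by R\"odl and Schacht \cite{RS}. It says that for every $k$-graph $F$ and $\eps>0$ there is $\delta>0$ such that any $n$-vertex $k$-graph with fewer than $\delta n^{v(F)}$ induced copies of $F$ is within $\eps n^k$ edge changes of being induced $F$-free. The general proofs use regularity lemmas and give extremely small values of $\delta$. The survey \cite{GS} describes the cases in which $\delta$ is known to be polynomial in $\eps$.

For $v(F)>k\geq 3$, Alon and Shapira \cite{AS} ruled out a polynomial bound for every $F$ except $D_2$, the $3$-graph with four vertices and two edges. Gishboliner and Tomon \cite{GT} then proved a polynomial bound for $D_2$. The purpose of this paper is to give a simpler proof of their theorem, in the following explicit form.

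\begin{theorem}\label{thm:removal}
Let $0<\eps<1/6$, and put $s=\lceil 100\eps^{-2}\ln(1/\eps)\rceil$ and $\delta=1/(2s^4)$. Suppose that a $3$-graph $H$ on $n>\eps^{-2}$ vertices has fewer than $\delta n^4$ induced copies of $D_2$. Then at most $\eps n^3$ edge additions and deletions suffice to make $H$ induced $D_2$-free.
\end{theorem}

Nothing is lost by assuming $\eps<1/6$, since for larger $\eps$ one may delete all edges.

The second theorem of \cite{GT} is a hypergraph result in the spirit of the Erd\H{o}s--Hajnal conjecture \cite{EH}; see \cite{AGS,ABGMW} for later work in this direction. We deduce it in a few lines from the proof of Theorem \ref{thm:removal}.

\begin{theorem}\label{thm:EH}
If $H$ is an induced $D_2$-free $3$-graph on $n$ vertices, then $H$ has a clique or an independent set with at least $n^{1/8}/2$ vertices.
\end{theorem}

Any two vertices form an independent set, and $\max\{2,n^{1/8}/2\}\geq n^{1/16}$. So the bound $n^c$ stated in \cite{GT} holds for all $n$ with $c=1/16$.

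The proof in \cite{GT}, which is the only earlier one we know of, applies the cograph removal lemma of Alon and Fox \cite{AF} to a link graph. It then uses two partition lemmas for cographs, and two counting lemmas that carry the resulting structure over to $H$. We need none of these five results. Instead, we apply the general scheme of Alon and Fox directly to $H$: one splits along approximate cuts, and finds such cuts from the exact structure of a random sample. From \cite{GT} we take the notion of a cohypergraph and two elementary observations, which are credited and reproved below. The new ingredients are a closure property of components of links (Item 2 of Lemma \ref{lem:link}), and the vertex ordering in the proof of Lemma \ref{lem:main}.

Section \ref{sect:lemmas} contains these two lemmas. Theorems \ref{thm:removal} and \ref{thm:EH} are derived in Sections \ref{sect:removal} and \ref{sect:EH}. Section \ref{sect:remarks}, which is not needed for either theorem, answers a question from \cite{GT} about higher uniformities.

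\subsection{Notation and preliminaries}

We call the edges of a $3$-graph $H$ \emph{red} and all other triples \emph{blue}. An induced copy of $D_2$ is then a $4$-set with two triples of each color, so the colors play symmetric roles. The \emph{red link} of a vertex $w$ is the graph on $V(H)\setminus\{w\}$ whose edges are the pairs $ab$ with $wab$ red. Its complement is the \emph{blue link}.

A \emph{cut} of a vertex set $U$ is a partition $(A,B)$ of $U$ into two nonempty sets. A triple in $U$ is \emph{crossing} if it meets both $A$ and $B$. As in \cite{GT}, we call $H$ a \emph{cohypergraph} if it has one vertex, or if $V(H)$ has a cut $(A,B)$ such that all crossing triples have the same color and $H[A],H[B]$ are cohypergraphs. A $4$-set meeting both $A$ and $B$ contains at least three crossing triples. Hence, by induction, cohypergraphs are induced $D_2$-free.

We use one classical fact about graphs, and recall its proof. Here $P_4$ is the four-vertex path.

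\begin{lemma}[Seinsche \cite{Seinsche}]\label{lem:Seinsche}
If a graph $G$ on at least two vertices has no induced $P_4$, then $G$ or its complement is disconnected.
\end{lemma}
\begin{proof}
Let $G$ be a smallest counterexample; it has at least three vertices. Fix a vertex $u$. Since $P_4$ is self-complementary, we may assume that $G-u$ is disconnected. Then $u$ has a neighbor in every component of $G-u$, and a non-neighbor in some component $K$. So $K$ has an edge $ab$ with $u$ adjacent to $b$ but not to $a$. If $d$ is a neighbor of $u$ in another component, then $a,b,u,d$ is an induced path, a contradiction.
\end{proof}

\subsection{Outline of the proofs}

For Theorem \ref{thm:removal}, it is enough to show that every vertex set $U$ has a cut on which one color is rare. Suppose that red is common on every cut of $U$. Starting from a pair that lies in many red triples, we can then order $U$ greedily so that each new vertex is tied to its predecessors by many red triples. This property survives in a small random sample. If the sample has no induced $D_2$, the ordering forces a red link in the sample to be connected. If blue is also common on every cut, then the blue link of the same vertex is connected too, and this contradicts Lemma \ref{lem:Seinsche}.

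For Theorem \ref{thm:EH}, we take $\eps=2/\sqrt n$ and find a large set on which $H$ is exactly a cohypergraph.

\section{The Main Lemmas}\label{sect:lemmas}

The first lemma contains everything we need to know about induced $D_2$-free $3$-graphs. The fact that their links have no induced $P_4$ is \cite[Lemma 2.1]{GT}, and the configuration used for Item 3 also appears in the proof of \cite[Lemma 2.2]{GT}.

\begin{lemma}\label{lem:link}
Let $H$ be an induced $D_2$-free $3$-graph on at least three vertices, and let $w\in V(H)$. Let $K$ be the vertex set of a component of the red link of $w$, and put $C=K\cup\{w\}$.
\begin{enumerate}
\item The red link or the blue link of $w$ is disconnected.
\item No red triple has exactly two vertices in $C$.
\item If $x,x'\in C$ are distinct and $xyz,x'yz$ are red triples, then $y\in C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Give each pair $ab$ avoiding $w$ the color of $wab$. Since no set $\{w,a,b,c\}$ induces $D_2$,
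\begin{equation}\label{eq:majority}
\text{if exactly two of $ab,ac,bc$ have a given color, then $abc$ has that color.}
\end{equation}
If $a,b,c,d$ were an induced path in the red link, then \eqref{eq:majority} would make $abc,bcd$ red and $abd,acd$ blue, giving an induced $D_2$. So the red link has no induced $P_4$, and Item 1 follows from Lemma \ref{lem:Seinsche}.

For Item 2, let $y\notin C$. All pairs $ay$ with $a\in K$ are blue, which takes care of the triples containing $w$. It remains to show that $aby$ is blue for distinct $a,b\in K$. If $ab$ is red, this holds by \eqref{eq:majority}. If $ab$ is blue, then a shortest red path from $a$ to $b$ has the form $a,c,b$, as there is no induced $P_4$. By \eqref{eq:majority}, $abc$ is red while $acy$ and $bcy$ are blue. Since $\{a,b,c,y\}$ does not induce $D_2$, the triple $aby$ is blue.

For Item 3, suppose that $y\notin C$. Item 2 shows first that $z\notin C$, and then that $xx'y$ and $xx'z$ are blue. So $\{x,x',y,z\}$ induces $D_2$, a contradiction.
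\end{proof}

Now let $\eps,s,\delta,n$ and $H$ be as in Theorem \ref{thm:removal}. Call a cut $(A,B)$ of a set $U\subseteq V(H)$ \emph{cheap} if one of the two colors appears on at most $2\eps n|A||B|$ crossing triples.

\begin{lemma}\label{lem:main}
Every set $U\subseteq V(H)$ with $|U|\geq 2$ has a cheap cut.
\end{lemma}
\begin{proof}
Suppose that $U$ has no cheap cut. We define some large subsets of $U$, find a sample that hits them, and then apply Lemma \ref{lem:link} to the sample.

\medskip
\noindent\emph{The orderings.}
For distinct $y,z\in U$, let $N(y,z)$ be the set of $x\in U$ such that $xyz$ is a red triple. For $w\in U$, put
$$
T(w)=\{v\in U\setminus\{w\} : |N(w,v)|\geq \eps n\}.
$$
Then $|T(w)|\geq\eps n$. Otherwise $w$ would lie in at most $\sum_v|N(w,v)|\leq 2\eps n(|U|-1)$ red triples of $U$, and the cut $(\{w\},U\setminus\{w\})$ would be cheap.

For each $w\in U$ and $v\in T(w)$, we order $U$ as follows. First list $w$, $v$ and the vertices of $N(w,v)$. As long as the set $A$ of listed vertices is not all of $U$, append a vertex $y\in B:=U\setminus A$ for which the set
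$$
T(w,v,y)=\{z\in U\setminus\{y\} : |N(y,z)\cap A|\geq\eps|A|\}
$$
has size at least $\eps n$. Such a vertex exists, since otherwise the number of red triples crossing $(A,B)$ would be at most
$$
\sum_{y\in B}\ \sum_{z\in U\setminus\{y\}}|N(y,z)\cap A|\leq |B|\big(\eps n\cdot|A|+n\cdot\eps|A|\big)=2\eps n|A||B|.
$$
When $y$ is appended, we also put $T(w,v,y,z)=N(y,z)\cap A$ for each $z\in T(w,v,y)$. This set has at least $\eps|A|\geq\eps^2n$ vertices, and they all precede $y$.

Repeat the whole construction with blue in place of red. We refer to the sets $T(\cdot)$ of both colors, and to $U$ itself, as \emph{targets}. Each target has size at least $\eps^2n>1$ and is indexed by a tuple of at most four vertices, with $U$ indexed by the empty tuple.

\medskip
\noindent\emph{The sample.}
We claim that there is a set $S\subseteq U$ such that
\begin{enumerate}
\item[(a)] $H[S]$ is induced $D_2$-free, and
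\item[(b)] every target indexed by a tuple of vertices of $S$ contains at least two vertices of $S$.
\end{enumerate}
Choose $u_1,\dots,u_s\in V(H)$ uniformly and independently, and let $S=U\cap\{u_1,\dots,u_s\}$. A given $4$-set lies in $S$ with probability at most $s^4/n^4$, so (a) fails with probability less than $\delta s^4=1/2$.

For (b), fix a color and a tuple $(i_1,\dots,i_\ell)\in[s]^\ell$ with $0\leq\ell\leq4$. There are at most $4s^4$ such choices. Condition on $(u_{i_1},\dots,u_{i_\ell})$. If this tuple indexes a target for the given color, split the target into two parts, each of size at least $\eps^2n/3$. At least $s-4$ of the $u_i$ remain independent and uniform, so the probability that they miss one of the parts is at most
$$
2(1-\eps^2/3)^{s-4}\leq 2\eps^{30}.
$$
Here we used $s-4\geq 90\eps^{-2}\ln(1/\eps)$. Since $s\leq 101\eps^{-3}\leq\eps^{-6}$, condition (b) fails with probability at most $8s^4\eps^{30}\leq8\eps^6<1/2$. This proves the claim.

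\medskip
\noindent\emph{The contradiction.}
Applying (b) to $U$ gives a vertex $w\in S$, and applying it to $T(w)$ gives $|S|\geq3$. By (a), we can use Lemma \ref{lem:link} for $H[S]$. By Item 1 and the symmetry between the colors, we may assume that the red link of $w$ in $H[S]$ is disconnected. From now on we use only the red targets.

Pick $v\in T(w)\cap S$, and let $C\subsetneq S$ consist of $w$ and the component of $v$ in this link. Let $y$ be the first vertex of $S\setminus C$ in the ordering for $(w,v)$. As $C$ contains $w$, $v$ and $N(w,v)\cap S$, the vertex $y$ is one of the appended vertices. By (b), we can choose $z\in T(w,v,y)\cap S$, and then distinct $x,x'\in T(w,v,y,z)\cap S$. Both $x$ and $x'$ precede $y$, so they belong to $C$. But $xyz$ and $x'yz$ are red, so Item 3 gives $y\in C$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:removal}}\label{sect:removal}

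We prove the stronger statement that $H$ can be turned into a cohypergraph by recoloring at most $\eps n^3$ triples.

\begin{proof}[Proof of Theorem \ref{thm:removal}]
We show by induction on $|U|$ that for every nonempty $U\subseteq V(H)$, at most $2\eps n\binom{|U|}{2}$ recolorings turn $H[U]$ into a cohypergraph. This is clear if $|U|=1$. Otherwise, take a cheap cut $(A,B)$ of $U$ from Lemma \ref{lem:main}. Give all crossing triples their majority color, and apply the induction hypothesis to $A$ and $B$. The result is a cohypergraph, and the number of recolored triples is at most
$$
2\eps n\left(|A||B|+\binom{|A|}{2}+\binom{|B|}{2}\right)=2\eps n\binom{|U|}{2}.
$$
For $U=V(H)$, this is at most $\eps n^3$.
\end{proof}

\section{Proof of Theorem \ref{thm:EH}}\label{sect:EH}

We need the analogue of a standard fact about cographs. For a vertex set $W$, let $\omega(W)$ and $\alpha(W)$ be the largest sizes of a clique and of an independent set contained in $W$.

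\begin{lemma}\label{lem:product}
Every vertex set $W$ in a cohypergraph satisfies $\alpha(W)\omega(W)\geq|W|$.
\end{lemma}
\begin{proof}
We use induction on the order of the cohypergraph, the case of one vertex being trivial. Let $(A,B)$ be a cut as in the definition. By symmetry, assume that its crossing triples are red. The union of a clique in $A$ and a clique in $B$ is then a clique, so
$$
\alpha(W)\omega(W)\geq\alpha(W\cap A)\,\omega(W\cap A)+\alpha(W\cap B)\,\omega(W\cap B)\geq|W|,
$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:EH}]
The statement is trivial for $n\leq256$, so let $n>256$. By Section \ref{sect:removal} with $\eps=2/\sqrt n$, there is a cohypergraph $H'$ that differs from $H$ on at most $2n^{5/2}$ triples. Call these triples \emph{bad}.

We apply the usual deletion argument \cite[Chapter 3]{AlonSpencer}. Keep each vertex independently with probability $p=n^{-3/4}/2$, and then discard one vertex from each surviving bad triple. The expected number of remaining vertices is at least $pn-2p^3n^{5/2}=n^{1/4}/4$. So there is a set $W$ with $|W|\geq n^{1/4}/4$ and $H[W]=H'[W]$. By Lemma \ref{lem:product}, it contains a clique or an independent set of size at least $\sqrt{|W|}\geq n^{1/8}/2$.
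\end{proof}

\section{Concluding remarks}\label{sect:remarks}

Gishboliner and Tomon \cite[Section 5]{GT} asked whether a polynomial Erd\H{o}s--Hajnal bound holds for $k$-graphs in which every $k+1$ vertices span $0$, $1$, $k$ or $k+1$ edges. Equivalently, no $k+1$ vertices contain two red and two blue $k$-sets. Lemma \ref{lem:link} leads to a positive answer.

\begin{proposition}
For $k\geq3$, every such $k$-graph $H$ on $n$ vertices has a clique or an independent set of size at least $n^{1/(4k-4)}/3$.
\end{proposition}
\begin{proof}
We first show that every $U\subseteq V(H)$ with $|U|\geq2$ has a cut $(A,B)$ for which some color appears on at most $2^kn^{k-5/2}|A||B|$ crossing $k$-sets. We may assume that $|U|\geq k$, and we work in $H[U]$. The red link of a set $R$ consists of the sets $e\setminus R$, where $e\supseteq R$ is a red $k$-set.

For a $(k-1)$-set $f$ and $v\in f$, let $C(f)$ be the union of $f$ and the component of $v$ in the red link graph of $f\setminus\{v\}$. This does not depend on $v$. Indeed, let $w\in f\setminus\{v\}$ and $R=f\setminus\{v,w\}$. The red link of $R$ is an induced $D_2$-free $3$-graph. By Item 2 of Lemma \ref{lem:link}, $C(f)\setminus R$ is the smallest set that contains $v,w$ and meets no edge of this $3$-graph in exactly two vertices. This description is symmetric in $v$ and $w$.

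Thus $C(f)$ is unchanged when any vertex of $f$ is exchanged for a vertex of $C(f)\setminus f$, and so
\begin{equation}\label{eq:exchange}
C(f')=C(f)\quad\text{for every $(k-1)$-set } f'\subseteq C(f).
\end{equation}
By Item 1 of Lemma \ref{lem:link}, after swapping the colors if necessary, $C(f)\neq U$ for some $f$. By \eqref{eq:exchange}, the same then holds for every $f$.

If $|C(f)|<\sqrt n$ for all $f$, then every $(k-1)$-set lies in fewer than $\sqrt n$ red $k$-sets, and any cut with $|A|=1$ will do. Otherwise, take $A=C(f)$ with $|A|\geq\sqrt n$, and $B=U\setminus A$. For a $(k-1)$-set $g$, let $N(g)$ be the set of $x\in A\setminus g$ with $g\cup\{x\}$ red. We claim that $|N(g)|\leq2^{j-1}-1$ whenever $j=|g\cap B|\geq1$. For $j=1$, this follows from \eqref{eq:exchange}. For $j\geq2$ and $N(g)\neq\emptyset$, fix $x\in N(g)$ and distinct $y_1,y_2\in g\cap B$, and put $g_i=(g\setminus\{y_i\})\cup\{x\}$. For any other $x'\in N(g)$, the set $g\cup\{x,x'\}$ contains two red $k$-sets, and hence at most one blue $k$-set. So $x'\in N(g_1)\cup N(g_2)$, and the claim follows by induction. Consequently, at most $2^k|B|n^{k-2}\leq2^kn^{k-5/2}|A||B|$ crossing $k$-sets are red, as desired.

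The definition of a cohypergraph and Lemma \ref{lem:product} carry over verbatim to $k$-graphs. The induction of Section \ref{sect:removal} now shows that $H$ differs from a cohypergraph on at most $2^kn^{k-1/2}$ of the $k$-sets. Put $m=n^{1/(2k-2)}/4$. The deletion argument with $p=m/n$ gives a set of at least $m-2^km^kn^{-1/2}\geq m/2$ vertices on which the two $k$-graphs agree. Lemma \ref{lem:product} finishes the proof.
\end{proof}

\end{document}
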